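# Near-linear strong connectivity forces half-integral linkages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos, Costa, Lopes and Sau proved that a $k$-strong digraph can route any $k$ terminal pairs with congestion $c\ge2$ if it contains a bramble of congestion $c$ with about $2ck^2$ bags. We improve this in two ways. First, $12k$ bags suffice for even $c$ and $20k$ for odd $c$, and the connectivity can be lowered to $\lceil k/\lfloor c/2\rfloor\rceil$. Second, no bramble is needed once the strong connectivity is $O(k\log^3k)$, even for $c=2$. The previous bound for this statement was a polynomial of large degree, and linear connectivity is necessary.

## 1. Introduction

Digraphs are finite, paths are directed, and $\log$ is the natural logarithm. A digraph is *$d$-strong* if it has more than $d$ vertices and stays strongly connected after deleting any fewer than $d$ vertices.

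Let $S=\{s_1,\dots,s_k\}$ and $T=\{t_1,\dots,t_k\}$ be two sets of $k$ vertices of a digraph $G$. They may intersect. A *linkage* consists of an $s_i$–$t_i$ path for each $i$. It has *congestion $c$* if no vertex lies on more than $c$ of its paths. We call $G$ *$(k,c)$-linked* if such a linkage exists for every choice of the terminals.

A *bramble* is a family $\mathcal B$ of nonempty vertex sets, called *bags*, such that $G[B\cup B']$ is strongly connected for all $B,B'\in\mathcal B$, including $B=B'$. It has *congestion $c$* if no vertex lies in more than $c$ bags.

### Previous results

Thomassen [19] showed that no amount of strong connectivity makes every digraph $(2,1)$-linked. Edwards, Muzi and Wollan [6] showed that congestion two behaves differently: a $(36k^3+2k)$-strong digraph with a congestion-two bramble of about $188k^3$ bags is $(k,2)$-linked.

The main theorem of Campos, Costa, Lopes and Sau [2] takes a bramble of congestion $c\ge2$ with at least
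$$g(k,c)=2k(ck-c+2)+c(k-1)$$
bags. It finds either a linkage of congestion $c$, or a set of at most $k-1$ vertices that separates $S$ from the bags it misses, or separates those bags from $T$. In particular, $k$-strong digraphs with such a bramble are $(k,c)$-linked. Lopes and Sau [14] lowered the number of bags to $4k^2+O(k)$ for every even $c$.

To remove the bramble hypothesis, these papers pass from connectivity to directed treewidth, and from treewidth to a bramble. Masařík, Pilipczuk, Rzążewski and Sorge [16] made the last step polynomial for congestion eight. Campos, Lopes, Nogueira and Sau [4] recently did so for congestion two: treewidth $O(t^{96}\log^{23}t)$ forces $t$ bags. Together with [2], this shows that $O(k^{192}\log^{23}k)$-strong digraphs are $(k,2)$-linked. A polynomial bound in the Directed Grid Theorem (see [3]) can be used in the same way.

Treewidth $t^{2-o(1)}$ is needed to force $t$ bags of constant congestion [7]. So with quadratically many bags, this route cannot go below connectivity $k^{4-o(1)}$.

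### New results

**Theorem 1.** *Let $c\ge2$ and $a=\lfloor c/2\rfloor$. Suppose we are given $G,S,T$ and a bramble of congestion $c$ with at least $12k$ bags if $c$ is even, or at least $20k$ bags if $c$ is odd. In polynomial time we can find one of the following:*

1. *sets $X\subseteq V(G)$ and $S'\subseteq S$ with $a|X|<|S'|$ such that $G-X$ has no path from $S'$ to a bag disjoint from $X$;*
2. *sets $X\subseteq V(G)$ and $T'\subseteq T$ with $a|X|<|T'|$ such that $G-X$ has no path from a bag disjoint from $X$ to $T'$;*
3. *a linkage of congestion $c$.*

*In particular, every $\lceil k/a\rceil$-strong digraph with such a bramble is $(k,c)$-linked.*

In outcome 1, the set $X\cup(S\setminus S')$ has at most $k-1$ vertices and separates $S$ from all bags it misses. Outcome 2 is symmetric. So Theorem 1 gives the conclusion of [2], and it needs fewer than $g(k,c)$ bags in every nontrivial case $k>c$. We do not try to match the running time stated in [2].

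**Theorem 2.** *There is an absolute constant $K$ such that, for all $k,c\ge2$, every $\lceil Kk\log^3k/c\rceil$-strong digraph is $(k,c)$-linked. In particular, strong connectivity $O(k\log^3k)$ forces linkages of congestion two.*

For $c=2$, the number of bags in Theorem 1 is optimal up to a constant factor, and Theorem 2 is optimal up to $O(\log^3k)$. To see this, let $k\ge6$ be even. From the complete digraph on $3k/2-1$ vertices, delete the arcs of $k/2$ disjoint directed 2-cycles. The result is $(3k/2-3)$-strong, hence $k$-strong, and has a bramble of $k-1$ singletons. Take the $k$ deleted arcs as terminal pairs. Each terminal is an end of two paths, so each path needs an inner vertex among the other $k/2-1$ vertices. Congestion two is therefore impossible.

Theorem 2 is an existence statement. We do not know whether its logarithmic factor can be removed.

### Methods and credit

For Theorem 1 we grow a set around each terminal, while each terminal is responsible for only a bounded number of bags. Moving across a tight separator is an idea of Robertson and Seymour [17]. Charging congestion to unused bags comes from [2, 6], and copying vertices to reduce the congestion of a bramble comes from [14].

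For Theorem 2 we show that a highly connected digraph without a large bramble has a dense subgraph of polynomial size (Section 4). We extract a bipartite expander from it by maximizing a normalized permanent (Section 5). This is in the spirit of the density argument of Komlós and Szemerédi [12]. Two applications of the Győri–Lovász theorem [8, 15] then turn it into a directed expander attached to the terminals (Section 6). We route in that expander by a hypergraph matching theorem, as Bucić and Montgomery [1] do in undirected expanders.

## 2. Notation and tools

For a vertex set $U$, let $N^+(U)$ and $N^-(U)$ be its sets of out-neighbours and in-neighbours outside $U$. A set $U$ is *rooted at $x$* if $x\in U$ and every vertex of $U$ is reachable from $x$ in $G[U]$.

A *haven of order $w$* assigns to each set $W$ of fewer than $w$ vertices a strong component $\beta(W)$ of $G-W$, so that $W\subseteq W'$ implies $\beta(W')\subseteq\beta(W)$.

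Besides Menger's theorem, we use the following results.

**Fact A** ([11] and [4]). A digraph with a haven of order $w$ has directed treewidth at least $w-1$. There is a function $f(t)=O(t^{96}\log^{23}t)$ such that every digraph of directed treewidth at least $f(t)$ has a bramble of congestion two with $t$ bags.

**Fact B** (Kostochka [13], Thomason [18]). An undirected graph of average degree $d\ge2$ has a complete minor of order $\Omega(d/\sqrt{\log d})$.

**Fact C** (Haxell [9]). Let $\mathcal H_1,\dots,\mathcal H_k$ be families of sets of size at most $\ell$. Suppose that for every nonempty $I\subseteq[k]$ and every set $F$ with $|F|\le(2\ell-1)(|I|-1)$, some member of $\bigcup_{i\in I}\mathcal H_i$ avoids $F$. Then there are pairwise disjoint sets $H_i\in\mathcal H_i$ for $i\in[k]$.

## 3. A linear number of bags

**Proposition 3.** *Let $\gamma\ge2$ be an integer. Let $\mathcal B$ be a bramble with at least $4(2\gamma-1)k$ bags, in which each vertex $v$ lies in $b(v)\le\gamma$ bags. Assume:*

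*(H) For every bag $C$ and every $X\subseteq V(G)\setminus C$ with $|X|<k$, the digraph $G-X$ has a path from $S$ to $C$ and a path from $C$ to $T$.*

*Then we can find, in polynomial time, a linkage that uses each vertex $v$ at most $\max\{2,b(v)\}$ times.*

**Proof.** We maintain a state with a source side and a sink side, and we describe the source side. The sink side is defined in the same way, for $T$ in the reversed digraph, and is written with primes. A source and a sink count as different terminals even if they are the same vertex.

**The state.** It consists of the following data.

* Pairwise disjoint sets $A_1,\dots,A_k$, with $A_i$ rooted at $s_i$. Put $A=\bigcup_iA_i$. The sets $A$ and $A'$ may intersect. A bag is *clean* if it avoids $A\cup A'$.

* A partition of the bags that are not clean into $\mathcal D$ and $\mathcal D'$. For each $B\in\mathcal D$ we fix a spanning out-tree of $G[B]$ with its root in $A$. Deleting the tree arcs with head in $A$ splits this tree into *pieces*. Each piece is an out-tree whose root is its only vertex in $A$. It *belongs to $s_i$* if its root is in $A_i$. Pieces of different bags count as different, so each vertex lies in at most $\gamma$ pieces.

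* A set of claims. A vertex *sees* a bag if it lies in the bag or has an out-neighbour in it. A *claim* is a triple $(B,u,C)$ in which $B\in\mathcal D$ and $u\in B$ sees the clean bag $C$. It is *carried* by the piece of $B$ containing $u$. No piece carries two claims. No clean bag is claimed twice, counting both sides together.

A bag is *free* if it is clean and unclaimed. A piece is *live* if it carries a claim or one of its vertices sees a free bag. A *fan* to a clean bag $C$ consists of $k$ paths, the $j$-th from $A_j$ to $C$, whose interiors are pairwise disjoint and avoid $A\cup C$.

We maintain three invariants.

* **(I1)** There is a free bag.
* **(I2)** At most $2\gamma-1$ live pieces belong to each terminal.
* **(I3)** On each side, there is a fan to every free bag.

Initially $A_i=\{s_i\}$, $A_i'=\{t_i\}$, the family $\mathcal D$ consists of the bags meeting $S$, and there are no claims. At most $2\gamma k$ bags are not clean, and each terminal has at most $\gamma$ pieces. This gives (I1) and (I2). Menger's theorem and (H) give (I3).

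Put $M=2k(2\gamma-1)$, so that $|\mathcal B|\ge2M$. By (I2) there are at most $M$ live pieces. By (I1) and the bramble property, every bag that is not clean has a live piece. Hence
$$\#\{\text{free bags}\}\ \ge\ 2M-\#\{\text{live pieces}\}-\#\{\text{claims}\}.\tag{1}$$

Whenever we enlarge the sets $A_j$, we update the state as follows. Bags that cease to be clean join $\mathcal D$, each with an out-tree rooted at a new vertex of $A$. Claims on these bags are withdrawn, on either side. All other trees and claims are kept.

This update creates no free bag. A piece whose root was already in $A$ is contained in the old piece with the same bag and root, and it is live only if that old piece was live. The invariants (I2) and (I3) are preserved on the sink side.

**One step.** Suppose the pieces of some terminal carry fewer than $\gamma$ claims. By symmetry, let it be $s_i$. Then there are at most $M-\gamma$ claims in total.

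*Case 1: some live piece of $s_i$ carries no claim.* Let this piece claim a free bag that it sees. By (1) there were at least $\gamma\ge2$ free bags, so one remains. No piece becomes live, and the invariants hold.

*Case 2: every live piece of $s_i$ carries a claim.* Now $s_i$ has at most $\gamma-1$ live pieces, so (1) gives at least $2\gamma$ free bags. By (I3), the set $A_i$ has an out-neighbour $v\notin A$. Adding $v$ to $A_i$ destroys at most $\gamma$ free bags and creates at most $\gamma$ pieces rooted at $v$. So it preserves (I1) and (I2). If it also preserves (I3), we do it.

Otherwise we do not add $v$ to $A_i$. There is a free bag $C\not\ni v$ that would have no fan after the addition. Contract each of the sets $A_j$ ($j\neq i$), $A_i\cup\{v\}$ and $C$, and apply Menger's theorem. This gives a separator of fewer than $k$ vertices of the contracted digraph, not including $C$. Undo the contractions and add $v$ to the separator. We obtain $J\subseteq[k]$ and $Y\subseteq V(G)\setminus(A\cup C)$, with $v\in Y$ and $|J|+|Y|\le k$, such that
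$$X=Y\cup\bigcup_{j\in J}A_j$$
meets every path from $A$ to $C$.

Take a fan $(P_j)$ to $C$ in the current state. Each $P_j$ with $j\notin J$ meets $Y$. Therefore $|Y|=k-|J|$, and each such $P_j$ contains exactly one vertex $y_j$ of $Y$. For every $j\notin J$, add to $A_j$ the initial segment of $P_j$ ending at $y_j$. Let $\hat A$ be the new union. It contains $X$, and hence the new vertex $v$. It avoids $C$, so $C$ stays free and (I1) holds.

We show that
$$X\text{ meets every path from }\hat A\text{ to a bag }C^*\text{ that is still clean.}\tag{2}$$
Every vertex of $\hat A\setminus X$ is reachable from $A$ in $G-X$. Also, $G[C\cup C^*]$ is strongly connected and avoids $X$. So a path violating (2) would give a path from $A$ to $C$ in $G-X$, which is impossible.

A live piece on the source side gives a path from its root to a clean bag with no other vertex in $\hat A$. By (2), its root lies in $X$. For $j\notin J$, all live pieces of $s_j$ are thus rooted at $y_j$, and there are at most $\gamma$ of them. For $j\in J$, the set $A_j$ is unchanged, so $s_j$ gains no live piece. This proves (I2).

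Finally, let $C^*$ be a bag that is still free, and take an old fan $(Q_j)$ to it. By (2), each $Q_j$ with $j\notin J$ meets $Y$. As $|Y|=k-|J|$, each of these paths meets $Y$ exactly once, and the other paths avoid $Y$. So every $Q_j$ has exactly one vertex in $X$. By (2), no later vertex of $Q_j$ lies in $\hat A$. The final segments starting at these vertices start in distinct sets of the new state, and so form a new fan. This proves (I3).

Each step increases $|A|+|A'|$ or decreases the number of free bags, and no step does the opposite. So there are at most $2|V(G)|+|\mathcal B|$ steps, each using $O(|\mathcal B|)$ flow computations. At the end, the pieces of every terminal carry at least $\gamma$ claims.

**The linkage.** Take the digraph $G[A\cup\bigcup\mathcal D]$. For each source-side claim $(B,u,C)$, add a new vertex $z_C$ and the arc $uz_C$.

Choose $\gamma$ claims for each $s_i$. Each chosen claim gives a path that runs from $s_i$ within $A_i$ to the root of the carrying piece, along the piece to $u$, and then to $z_C$. A vertex of $A_i$ lies only on the paths of $s_i$. A vertex outside $A$ lies in at most $\gamma$ pieces. So every vertex lies on at most $\gamma$ of these $\gamma k$ paths, and fewer than $k$ vertices cannot meet them all.

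By Menger's theorem there are disjoint paths $L_1,\dots,L_k$ in $G[A\cup\bigcup\mathcal D]$ and distinct claimed bags $C_1,\dots,C_k$ such that $L_i$ starts at $s_i$ and ends at a vertex seeing $C_i$. The sink side gives disjoint paths $L'_i$ ending at $t_i$, and bags $C'_i$. These $2k$ bags are distinct and clean. Since $G[C_i\cup C_i']$ is strongly connected, there is an $s_i$–$t_i$ path inside $V(L_i)\cup C_i\cup C_i'\cup V(L_i')$.

A vertex in none of these $2k$ bags is used at most twice. A vertex $v$ in one of them is outside $A\cup A'$. It lies on at most one $L_i$, and only if it lies in a bag of $\mathcal D$. Likewise it lies on at most one $L_i'$, and only if it lies in a bag of $\mathcal D'$. So the uses of $v$ can be charged to distinct bags containing $v$, and there are at most $b(v)$ of them. ∎

**Proof of Theorem 1.** Form $G^*$ by replacing each vertex by $a$ copies. Join copies of the same vertex in both directions. For each arc $uv$, add all arcs from copies of $u$ to copies of $v$.

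For each $v$, assign every bag containing $v$ to one copy of $v$. Give each copy at most two bags, except that the first copy may get three when $c$ is odd. Replacing each bag $B$ by its set $B^*$ of assigned copies gives a bramble in $G^*$. Its congestion is $\gamma=2$ for even $c$ and $\gamma=3$ for odd $c$, and it has at least $4(2\gamma-1)k$ bags. Use the first copies of the terminals, and test (H) by maximum flows.

If (H) holds, apply Proposition 3 and project the paths to $G$. The resulting walks contain a linkage of congestion $c$.

Otherwise, by symmetry, some set $X^*$ with $|X^*|<k$ avoids a bag $C^*$ and separates the sources from it. Let $X$ be the set of vertices of $G$ with all copies in $X^*$. Let $S'$ consist of the sources that lie in $X$ or whose first copy is outside $X^*$. Then $a|X|+|S\setminus S'|\le|X^*|<k$, so $a|X|<|S'|$.

The bag $C$ avoids $X$. So a path in $G-X$ from $S'$ to a bag disjoint from $X$ would extend to a walk to $C$ in $G-X$. That walk would lift to a walk from a source to $C^*$ in $G^*-X^*$. Hence outcome 1 holds.

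For the last assertion, consider outcome 1. We have $|X|<k/a$ and $S'\not\subseteq X$, and $X$ meets at most $c|X|<3k$ bags. Thus $G-X$ is not strongly connected, and $G$ is not $\lceil k/a\rceil$-strong. Outcome 2 is symmetric. ∎

## 4. A bramble or a small dense subgraph

**Lemma 4.** *There is an absolute constant $c_0>0$ such that, for all sufficiently large $d$ and all $w\ge1$, every $d$-strong digraph $G$ has one of the following:*

* *(a) a haven of order $w$;*
* *(b) a bramble of congestion two with at least $c_0d/\sqrt{\log d}$ bags;*
* *(c) a nonempty vertex set $Y$ with $|Y|\le3dw$ and $|Y\cup N^+(Y)|\le8|Y|$.*

**Proof.** Assume that (a) and (c) fail, and put $q=dw$. Then $|V(G)|>3q$, since otherwise $Y=V(G)$ satisfies (c). Choose an inclusion-minimal set $U$ with
$$|U|\ge2q\qquad\text{and}\qquad|N^+(U)|\le6q.$$

Let $Z\subseteq V(G)$ with $|Z|\le q$. Call a strong component of $G[U]-Z$ *big* if it has at least $2q$ vertices. Call it *$Z$-final* if it is big and reaches no other big component in $G[U]-Z$. Let $L(Z)$ be the set of vertices of $U\setminus Z$ that reach no big component in $G[U]-Z$.

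*Claim 1: $|L(Z)|<q$.*

Suppose not. The set $L(Z)$ is a union of components with fewer than $2q$ vertices each, and no arc of $G[U]-Z$ leaves it. List these components so that arcs between them go from later to earlier ones. Let $Y$ be the union of the shortest initial segment with at least $q$ vertices. Then $q\le|Y|<3q$ and $N^+(Y)\subseteq N^+(U)\cup Z$. So $|N^+(Y)|\le7q$, and (c) holds, a contradiction.

In particular, an $\emptyset$-final component exists.

*Claim 2: if $Z\subseteq Z'$ and $|Z'|\le q$, then every $Z$-final component $C$ contains a $Z'$-final component.*

We have $|C\setminus Z'|\ge q>|L(Z')|$. So some vertex of $C$ reaches a big component of $G[U]-Z'$, and hence reaches a $Z'$-final component $C'$. Now $C'$ lies in a big component of $G[U]-Z$ that is reachable from $C$. That component must be $C$.

*Claim 3: for each $j\in[d]$ there is a set $Z$ with $|Z|\le(j-1)w$ and at least $j$ different $Z$-final components.*

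For $j=1$ take $Z=\emptyset$. Suppose $Z$ works for some $j<d$, and fix a $Z$-final component $C$. By Claim 2, for each $W\subseteq V(G)$ with $|W|<w$, the set $C$ contains a $(Z\cup W)$-final component.

Suppose it always contains exactly one, called $C_W$. Claim 2 then gives $C_{W'}\subseteq C_W$ whenever $W\subseteq W'$. Let $\beta(W)$ be the strong component of $G-W$ containing $C_W$. This is a haven of order $w$, contrary to our assumption.

So for some $W$, the set $C$ contains two $(Z\cup W)$-final components. Every other $Z$-final component contains at least one. Thus $Z\cup W$ works for $j+1$, which proves the claim.

Now take $Z$ for $j=d$, with $Z$-final components $C_1,\dots,C_d$. Each is a proper subset of $U$ with at least $2q$ vertices. By the minimality of $U$, we have $|N^+(C_j)|>6q$. On the other hand,
$$N^+(C_j)\subseteq Q:=N^+(U)\cup Z\cup L(Z),\qquad |Q|\le8q.$$
So each $N^+(C_j)$ contains at least three quarters of $Q$, and $|Q|\ge d$. By averaging, there are distinct $x_1,\dots,x_d\in Q$ such that $x_j\in N^+(C_i)$ for at least $3d^2/4$ pairs $(i,j)$.

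Choose one vertex in each $C_j$. Menger's theorem gives $d$ disjoint paths from $\{x_1,\dots,x_d\}$ to these vertices. Renumber the $x_j$ so that the path $P_j$ runs from $x_j$ to $C_j$.

Define an undirected graph $\Gamma$ on $[d]$, joining $i\ne j$ when $x_j\in N^+(C_i)$ and $x_i\in N^+(C_j)$. It has at least
$$\tfrac34d^2-d-\tbinom d2=\tfrac14d(d-2)$$
edges. By Fact B it has a complete minor of order $\Omega(d/\sqrt{\log d})$. After merging branch sets in pairs, we may assume that each has at least two vertices.

For $J\subseteq[d]$ put $B_J=\bigcup_{j\in J}(V(P_j)\cup C_j)$. An edge $ij$ of $\Gamma$ gives a closed walk through all of $P_i,C_i,P_j,C_j$, in this order. Hence $G[B_J]$ is strongly connected whenever $\Gamma[J]$ is connected and $|J|\ge2$. So the sets $B_J$, taken over the branch sets $J$, form a bramble. Each vertex lies in at most one $P_j$ and at most one $C_j$, so the congestion is two. This is (b). ∎

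## 5. Expanders from permanents

In a bipartite graph, a *pair of size $n\ge1$* consists of a set $A$ on the first side and a set $Z$ on the second, both of size $n$. Let $\operatorname{per}(A,Z)$ be the number of perfect matchings between them, and put
$$\rho(A,Z)=\operatorname{per}(A,Z)^{1/n}.$$
Note that $\rho(A,Z)\le n$.

The pair is *$\alpha$-expanding* if every $U\subseteq A$ with $|U|\le2n/3$ has at least $(1+\alpha)|U|$ neighbours in $Z$, and the same holds with $A$ and $Z$ exchanged.

**Lemma 5.** *Suppose the first side of a bipartite graph has $m\ge1$ vertices, all of degree $d\ge1$, and the second side has at most $8m$ vertices. Then some pair has $\rho\ge d/(816\log_2(2m))$.*

**Proof.** Vertices of the second side with degree less than $d/16$ meet at most half of the $dm$ edges. Group the other vertices of that side by the interval $[2^j,2^{j+1})$ containing their degree. Some group $Z_0$ meets $E\ge dm/(2\log_2(2m))$ edges. Keep only these edges.

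Let $\Delta\ge d/16$ be the largest degree in $Z_0$. Then $|Z_0|\le2E/\Delta$. Each edge shares an end with at most $d+\Delta\le17\Delta$ edges, itself included.

Put $s=\lceil E/(34\Delta)\rceil$. When we choose $s$ disjoint edges one at a time, there are always at least $E/2$ choices. So there are at least $(E/2)^s/s!$ matchings of size $s$. The number of pairs that they can cover is at most
$$\binom ms\binom{|Z_0|}s\le\frac{m^s}{s!}\Big(\frac{3|Z_0|}{s}\Big)^s\le\frac{(204m)^s}{s!}.$$
Hence some pair has $\rho\ge E/(408m)$. ∎

**Lemma 6.** *Let $0<\alpha\le1$ and $\varepsilon\ge3\alpha\log(e^2/\alpha)$. Every pair of size $n_0$ with $\rho=\rho_0>0$ contains an $\alpha$-expanding pair, of some size $n$, with $\rho\ge\rho_0(n/n_0)^\varepsilon$.*

**Proof.** Among the pairs contained in the given one, choose $(A,Z)$, of size $n$, to maximize $\mu=\rho(A,Z)/n^\varepsilon$. This gives the bound on $\rho$. Moreover, every pair of size $t$ contained in $(A,Z)$ has at most $\mu^tt^{\varepsilon t}$ perfect matchings.

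Let $U\subseteq A$ have size $s$, with $1\le s\le2n/3$, and let it have $s+j$ neighbours in $Z$. Here $j\ge0$, because a perfect matching exists. Classifying the perfect matchings by the image of $U$ gives
$$\mu^nn^{\varepsilon n}=\operatorname{per}(A,Z)\le\binom{s+j}{s}\,\mu^ss^{\varepsilon s}\,\mu^{n-s}(n-s)^{\varepsilon(n-s)}.$$
Therefore
$$\binom{s+j}{j}\ge(n/s)^{\varepsilon s}\ge(3/2)^{\varepsilon s}>e^{\varepsilon s/3}.$$
If $j\le\alpha s$, the binomial theorem gives
$$\binom{s+j}{j}\le(1+\alpha)^{s+j}\alpha^{-j}\le(e^2/\alpha)^{\alpha s}\le e^{\varepsilon s/3},$$
a contradiction. Subsets of $Z$ are treated in the same way. ∎

## 6. Routing through two forests

We need the directed Győri–Lovász theorem [8, 15] in a form that counts only the vertices of a given set. Weighted forms are due to Chen et al. [5]. For completeness we prove the exact statement we use, by a condensed version of Győri's argument (see [10]).

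**Lemma 7.** *Let $G$ be $R$-strong, let $x_1,\dots,x_R$ be distinct vertices, and let $Z\subseteq V(G)$. Let $n_1,\dots,n_R$ be positive integers with $\sum n_i\le|Z|$. Then there are pairwise disjoint sets $V_i$, rooted at $x_i$, with $|V_i\cap Z|\ge n_i$.*

**Proof.** We use induction on $\sum n_i$. If all $n_i=1$, apply Menger's theorem. Otherwise assume $n_1\ge2$. By induction there is a family for $(n_1-1,n_2,\dots,n_R)$. Choose one with $V_1$ maximal, and suppose for a contradiction that $|V_1\cap Z|=n_1-1$. A *solution* will mean a family for these numbers with this same set $V_1$.

For $v\in V_i$, let $V_i[v]$ be the set of vertices reachable from $x_i$ in $G[V_i]-v$. It is empty if $v=x_i$. Note that $V_i[v]\cup\{v\}$ is rooted at $x_i$.

Consider a tuple $(F_i,v_i)_{i=2}^R$ of sets and vertices. A solution is *compatible* with it if $F_i\cup\{v_i\}\subseteq V_i$ for all $i\ge2$. The tuple is *stuck* if:

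* $|F_i\cap Z|<n_i$ for all $i\ge2$;
* a compatible solution exists;
* every compatible solution satisfies $V_i[v_i]=F_i$ for all $i\ge2$.

The tuple $(\emptyset,x_i)_{i=2}^R$ is stuck. Choose a stuck tuple with $\sum|F_i|$ maximum. Put $F_1=V_1$, $F=\bigcup_{i=1}^RF_i$ and $W=\{v_2,\dots,v_R\}$.

The set $F\cup W$ contains fewer than $\sum n_i$ vertices of $Z$, so it is not all of $V(G)$. Since $G-W$ is strongly connected, there is an arc from some $F_j$ to a vertex $v\notin F\cup W$.

Every compatible solution covers $v$. Otherwise we could add $v$ to $V_j$. That would contradict the maximality of $V_1$ if $j=1$, and the condition $V_j[v_j]=F_j$ if $j\ge2$.

Choose a compatible solution and an index $l\ge2$ with $v\in V_l$ so that $F^*=V_l[v]$ is as large as possible. The set $F_l\cup\{v_l\}$ is rooted at $x_l$ and avoids $v$, so it is contained in $F^*$. Also $|F^*\cap Z|<n_l$, since otherwise replacing $V_l$ by $F^*$ would give a compatible solution not covering $v$.

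Replace $(F_l,v_l)$ by $(F^*,v)$. The chosen solution is compatible with the new tuple. Any solution compatible with the new tuple is compatible with the old one and has $V_l[v]\supseteq F^*$. By the choice of $F^*$, equality holds. So the new tuple is stuck and has a larger sum, a contradiction. ∎

The *bipartite cover* of a digraph $G$ has two copies of $V(G)$ as its sides. For each arc $uv$, it has an edge from $u$ on the first side to $v$ on the second.

A digraph on $R$ vertices is an *$\alpha$-expander* if $|N^+(U)|\ge\alpha|U|$ and $|N^-(U)|\ge\alpha|U|$ whenever $|U|\le R/2$.

**Lemma 8.** *Let $G$ be $R$-strong, and suppose its bipartite cover has an $\alpha$-expanding pair $(A,Z)$ of size $n\ge R$. For every set $X$ of $R$ vertices of $G$, there is an $(\alpha/2)$-expander $D$ on $X$ with the following property. For any pairwise disjoint paths in $D$, there are paths in $G$ with the same ends that use each vertex at most twice.*

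**Proof.** Choose integers $n_x\in\{\lfloor n/R\rfloor,\lceil n/R\rceil\}$, for $x\in X$, with sum $n$. They are positive and differ by a factor of at most two.

Apply Lemma 7 to $G$ and $A$, and then to the reverse of $G$ and $Z$. We obtain:

* pairwise disjoint sets $O_x$, rooted at $x$, with $|O_x\cap A|=n_x$;
* pairwise disjoint sets $I_x\ni x$, within which every vertex reaches $x$, with $|I_x\cap Z|=n_x$.

The counts are exact because $\sum n_x=n$. In particular, the sets $O_x$ cover $A$ and the sets $I_x$ cover $Z$.

For $x\ne y$, put the arc $xy$ in $D$ if $G$ has an arc from $O_x$ to $I_y$. A path $P$ in $D$ gives a walk in $G$ with the same ends inside $\bigcup_{x\in V(P)}(O_x\cup I_x)$. Each vertex of $G$ lies in at most one $O_x$ and at most one $I_y$. This proves the assertion about paths.

Write $n(U)=\sum_{x\in U}n_x$. If $|U|\le R/2$, then $n(U)\le2n(X\setminus U)$, so $n(U)\le2n/3$. The set $A\cap\bigcup_{x\in U}O_x$ therefore has at least $(1+\alpha)n(U)$ neighbours in $Z$. All of them lie in sets $I_y$ with $y\in U\cup N_D^+(U)$. Hence $n(N_D^+(U))\ge\alpha n(U)$, and so $|N_D^+(U)|\ge\alpha|U|/2$. In-neighbourhoods are symmetric. ∎

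**Lemma 9.** *Let $D$ be an $\alpha$-expander on $R$ vertices, with $0<\alpha\le1$. Let $S_1,\dots,S_k,T_1,\dots,T_k$ be pairwise disjoint nonempty vertex sets of size $r\ge150\alpha^{-2}\log R$. Then $D$ has $k$ pairwise disjoint paths, the $i$-th from $S_i$ to $T_i$.*

**Proof.** Put $p=\lceil3\alpha^{-1}\log R\rceil$ and $\ell=2p+1$. Then $(1+\alpha/2)^p\ge R$ and $\ell\le11\alpha^{-1}\log R$, so $12\ell/\alpha\le r$.

We apply Fact C to the families of $S_i$–$T_i$ paths with at most $\ell$ vertices. Fix a nonempty $I\subseteq[k]$ and a vertex set $F$ with $|F|<2\ell|I|$. Put $f=|F|/\alpha$. Then
$$6f<r|I|\le R/2.$$

Choose a maximal set $P\subseteq V(D)\setminus F$ with $|P|\le R/2$ and $|N^+(P)\setminus F|\le\alpha|P|/2$. Expansion gives $\alpha|P|\le|F|+\alpha|P|/2$, so $|P|\le2f$.

Let $x\notin F\cup P$. Grow a set $U$ from $\{x\}$ in rounds, in two phases.

* While $|U|<2f$, add $N^+(U)\setminus(F\cup P)$. This set has more than $\alpha|U|/2$ vertices. Otherwise $P\cup U$, which has fewer than $4f\le R/2$ vertices, would contradict the maximality of $P$.
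* While $2f\le|U|\le R/2$, add $N^+(U)\setminus F$. This set has at least $\alpha|U|-|F|\ge\alpha|U|/2$ vertices.

After at most $p$ rounds we have $|U|>R/2$. So, with at most $3f$ exceptions, every vertex reaches more than $R/2$ vertices by paths of at most $p$ arcs in $D-F$. The same holds in the reversed digraph.

There are at most $6f<r|I|$ exceptional vertices in total. Hence for some $i\in I$ there are non-exceptional vertices $x\in S_i$ and $y\in T_i$. The set reached from $x$ meets the set reaching $y$. This gives an $x$–$y$ path in $D-F$ with at most $\ell$ vertices, and Fact C applies. ∎

## 7. Proof of Theorem 2

It suffices to treat $c=2$. Indeed, if $G$ is $\kappa$-strong, then the digraph $G^*$ from the proof of Theorem 1 is $\lfloor c/2\rfloor\kappa$-strong. A linkage of congestion two in $G^*$ projects to a linkage of congestion $c$ in $G$.

By increasing $K$ and adding dummy pairs, we may also assume that $k$ exceeds a suitable absolute constant. Put
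$$h=\log k,\qquad d=\lceil10^{11}kh^3\rceil,\qquad w=k^{97}.$$
Let $G$ be $(d+2k)$-strong, with terminals $S$ and $T$. We find a linkage of congestion two.

The digraph $G_0=G-(S\cup T)$ is $d$-strong. Apply Lemma 4 to it. Outcome (a), through Fact A, gives a bramble of congestion two with at least $12k$ bags. So does outcome (b). In both cases Theorem 1 gives the linkage in $G$.

We may therefore assume outcome (c): in $G_0$ there is a nonempty set $Y$ with $|Y|\le3dw\le k^{100}$ and $|Y\cup N^+(Y)|\le8|Y|$.

**An expanding pair.** Choose $d$ out-neighbours in $G_0$ for each vertex of $Y$, and apply Lemma 5. It gives a pair in the bipartite cover of $G_0$ with size $n_0\le k^{100}$ and $\rho_0=\Omega(d/h)$.

Apply Lemma 6 with
$$\alpha_1=\frac1{3000h},\qquad\varepsilon_1=\frac{\log(3000e^2h)}{1000h}.$$
We have $n_0^{\varepsilon_1}\le(3000e^2h)^{1/10}$. So, for large $k$, we get an $\alpha_1$-expanding pair of size $n_1$ with
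$$\rho_1\ge\rho_0n_0^{-\varepsilon_1}\ge dh^{-6/5}.$$
If $n_1\ge d$, keep this pair, and put $\alpha=\alpha_1$ and $n=n_1$.

If $n_1<d$, apply Lemma 6 again to this pair, now with $\alpha=1/100$ and $\varepsilon=1/4$. We get an $\alpha$-expanding pair whose size $n$ satisfies
$$n\ge\rho_1(n/n_1)^{1/4}\ge dh^{-6/5}(n/d)^{1/4}.$$
Hence $n\ge dh^{-8/5}\ge kh^{7/5}$.

In either case, put
$$r=\lceil1200\alpha^{-2}h\rceil,\qquad R=2kr.$$
In the first case $R\le3\cdot10^{10}kh^3\le d\le n$. In the second case $R=O(kh)$. So for large $k$, both cases give $R\le\min\{n,d\}$ and $\log R\le2h$.

**The linkage.** Every terminal has at least $d$ out-neighbours and at least $d$ in-neighbours in $G_0$. Since $2kr\le d$, we can greedily choose pairwise disjoint $r$-element subsets $S_1,\dots,S_k,T_1,\dots,T_k$ of $V(G_0)$, where $S_i$ consists of out-neighbours of $s_i$ and $T_i$ of in-neighbours of $t_i$. Let $X$ be their union, so $|X|=R$.

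Lemma 8, applied to $G_0$, gives an $(\alpha/2)$-expander $D$ on $X$. Since $r\ge150(\alpha/2)^{-2}\log R$, Lemma 9 gives pairwise disjoint $S_i$–$T_i$ paths in $D$. By Lemma 8 these yield $S_i$–$T_i$ paths in $G_0$ that use each vertex at most twice.

Extend the $i$-th path by an arc from $s_i$ and an arc to $t_i$. If $s_i=t_i$, use the trivial path instead. Each vertex of $S\cup T$ is used at most once as a source and at most once as a sink. The result is a linkage of congestion two. ∎
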